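\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}_2^+(\mathbb R)}
\newcommand{\Aff}{\mathrm{Aff}^+}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Per}{\mathrm{Per}}

\title[A short count of echoes in genus three]{A short count of the echoes in genus three of Teichm\"uller curves in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Le Fils's classification of the Teichm\"uller curves in $\mathcal M_3$ that arise from a Weierstrass curve, or from the decagon curve, by a covering construction.
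We show that the area form of a Veech surface in $\mathcal H(2)$ draws a triangle, a square or a pentagon on its five regular Weierstrass points, and that the affine group induces all the symmetries of this graph.
The classification is read off from the picture.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Teichm\"uller curves}
A translation surface with a lattice of affine symmetries generates a \emph{Teichm\"uller curve}, an algebraic curve in $\mathcal M_g$ that is totally geodesic for the Teichm\"uller metric.
The Teichm\"uller curves generated by covers of this surface are called \emph{echoes} of the first one.

McMullen \cite{MCM05} classified the Teichm\"uller curves generated by genus two forms with a double zero.
These are the \emph{Weierstrass curves}.
Each has a discriminant $D\geqslant 5$, with $D\equiv 0,1 \bmod 4$.
There are two curves of discriminant $D$ if $D\equiv 1\bmod 8$ and $D>9$, and one otherwise.
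Their echoes in genus three were counted by Le Fils \cite{LF24}, and the purpose of this article is to give a simpler proof of his theorem.

\begin{theorem}[Le Fils]\label{thW}
A Weierstrass curve of discriminant $D$ has exactly three echoes in $\mathcal M_3$ if $D\equiv 5\bmod 8$, and exactly five in all other cases.
\end{theorem}

Apart from the Weierstrass curves of non-square discriminant, the only primitive Teichm\"uller curve generated by a genus two form comes from the regular decagon \cite{MCM06}.
We also recover its echoes.

\begin{theorem}[Le Fils]\label{thDec}
The curve generated by the regular decagon has exactly three echoes in $\mathcal M_3$.
\end{theorem}

\subsection{Square-tiled surfaces}
A square-tiled surface is \emph{reduced} if its relative periods form the lattice $\Z+i\Z$.
For square discriminants, the count takes the following form, also found in \cite{LF24}.

\begin{cor}\label{corSTS}
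Let $d\geqslant 3$.
The reduced surfaces in $\mathcal H(2,2)$ that are tiled by $2d$ squares and cover a genus two translation surface fall into ten $\mathrm{SL}_2(\Z)$-orbits if $d\geqslant 5$ is odd, and into five otherwise.
\end{cor}

\subsection{Monodromy modulo two}
The unramified double covers of a genus two surface $X$ are indexed by the pairs of its Weierstrass points.
Counting echoes therefore comes down to finding the group $G(X)$ of permutations of these points induced by affine maps.
In $\mathcal H(2)$, one of the six points is the zero of the form, and we call the other five \emph{regular}.

\begin{theorem}\label{thGraph}
Let $X\in\mathcal H(2)$ generate a Weierstrass curve of discriminant $D$.
Then $G(X)$ is the automorphism group of a graph on the five regular Weierstrass points.
This graph is
\begin{itemize}
\item a pentagon, if $D\equiv 5\bmod 8$,
\item a square and an isolated vertex, if $D\equiv 0\bmod 4$,
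\item a triangle and two isolated vertices, if $D\equiv 1\bmod 8$.
\end{itemize}
\end{theorem}

These groups were first determined by Guti\'errez-Romo and Pardo \cite{GP23}.
They bound $G(X)$ from above in three separate arguments, for square $D$, for non-square $D\not\equiv 5\bmod 8$, and for $D\equiv 5\bmod 8$, and they treat $D=9$ and $D=33$ apart.
Le Fils \cite{LF24} obtains the upper bound from real multiplication on the Jacobian and a check of centralisers in $\mathrm{Sp}_4(\Z/2\Z)$.
His lower bound for $D\equiv 1\bmod 8$ has four cases, one of which is $D=25$, and his passage from covers to echoes treats $D=9$ apart.

Our proof keeps the outline of \cite{LF24} and shortens each of its three steps.
Sylow's theorem in a group of order at most six gives the passage to echoes.
The upper bound comes from the graph, which we obtain from four $2\times 2$ determinants.
The lower bound comes from the horizontal and vertical twists, together with a quarter turn or a single further twist.
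No discriminant is exceptional, and squares are treated like the others.
Besides textbook facts, the proof of Theorem~\ref{thW} uses only McMullen's list of generators of the Weierstrass curves, as do the earlier proofs.

Several ideas are borrowed.
Following Weierstrass points under twists is the method of \cite{GP23}.
The quarter turn and the direction of the further twist both occur in \cite[Section 4]{LF24}, and that direction is one of the butterfly moves of \cite{MCM05}.
The invariance of our graph is an elementary form of the fact that affine maps commute with real multiplication \cite{FL23, LF24}, see Remark~\ref{rmkRM}.
Finally, a pentagon, a quadrilateral and a triangle already appear in Humbert's descriptions of real multiplication of discriminants $5$, $8$ and $9$, see \cite{BW03}.

\subsection{Organisation of the article}
Section~\ref{secBack} collects the standard facts that we need, and Section~\ref{secLifts} identifies echoes with orbits of pairs of Weierstrass points.
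We produce elements of $G(X)$ in Section~\ref{secGen} and construct the graph in Section~\ref{secArea}.
Theorem~\ref{thGraph}, Theorem~\ref{thW} and Corollary~\ref{corSTS} follow in Section~\ref{secEchoes}.
The decagon is the subject of Section~\ref{secDec}.

\section{Abelian differentials}\label{secBack}
We write $X$ for a translation surface $(X,\omega)$, and refer to \cite{Z06} for background.

\subsection{Affine groups and Teichm\"uller curves}
An \emph{affine map} is an orientation-preserving homeomorphism between translation surfaces that sends zeroes to zeroes and is affine in flat charts.
Two surfaces are related by such a map exactly when they lie in the same $\GL$-orbit.
We denote by $\Aff(X)$ the group of affine maps of $X$ to itself, and by $\Tr(X)$ the finite subgroup of those with trivial derivative.
Let $\Per(\gamma)=\int_\gamma\omega\in\C=\R^2$.
Every $f\in\Aff(X)$ preserves the intersection form, and its derivative $df$ satisfies
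\begin{equation}\label{eqAff}
\det df=1,\qquad \Per(f_*\gamma)=df\,\Per(\gamma).
\end{equation}

If the derivatives form a lattice in $\mathrm{SL}_2(\R)$, then $X$ is a \emph{Veech surface}, and the Teichm\"uller curve it generates is the image of its orbit in $\mathcal M_g$.
Two Veech surfaces generate the same curve if and only if they lie in the same $\GL$-orbit.
Indeed, if the curves agree, then the orbits lift to two discs in Teichm\"uller space with at least two common points, because the mapping class group is countable.
By Teichm\"uller's uniqueness theorem \cite[Chapter 11]{FM12}, the two forms over a common point are proportional.

\subsection{Dehn twists}\label{secTwist}
Suppose that $X$ is a union of horizontal cylinders of heights $h_j$ and circumferences $l_j$.
The shear $(x,y)\mapsto(x+cy,y)$ twists the $j$-th cylinder $k_j=ch_j/l_j$ times.
When all the $k_j$ are integers, it defines an element of $\Aff(X)$ that fixes the boundaries of the cylinders pointwise \cite{V89}.
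This map rotates the \emph{core} of the $j$-th cylinder, that is, its closed geodesic at mid-height, by $k_j$ half-turns.
The same holds in the vertical direction.

\subsection{Weierstrass points}\label{secPairs}
Let $X$ have genus two.
Its hyperelliptic involution $\iota$ is the only holomorphic involution with six fixed points, and these are the Weierstrass points.
For $f\in\Aff(X)$, the involution $f\iota f^{-1}$ has derivative $-I$ and six fixed points, so it equals $\iota$.
Hence $\Aff(X)$ permutes the Weierstrass points, and we let $G(X)$ be the resulting permutation group.

If $\gamma$ is a path between Weierstrass points $w$ and $w'$, let $[w,w']\in H_1(X,\Z/2\Z)$ be the class of the loop $\gamma-\iota\gamma$.
It does not depend on $\gamma$, since $\iota$ acts by $-1$ on homology.
We have $[w,w']+[w',w'']=[w,w'']$, and $f_*[w,w']=[f(w),f(w')]$ for $f\in\Aff(X)$.
It is classical that $\{w,w'\}\mapsto[w,w']$ is a bijection from the fifteen pairs of distinct Weierstrass points to the fifteen non-zero classes, see \cite{A68} or \cite[Chapter IIIa, \S 2]{M84}.

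\subsection{McMullen's generators}
Let $e\in\{-1,0,1\}$, let $b>e+1$ be an integer, and let $\lambda\in(0,b)$ be the positive root of $\lambda^2=e\lambda+b$.
Place a square of side $\lambda$ on top of a rectangle of width $b$ and height $1$, with their left sides aligned, and glue opposite sides of this L-shaped polygon.

\begin{theorem}[McMullen \cite{MCM05}]\label{thMcM}
This surface generates a Weierstrass curve of discriminant $e^2+4b$, and every Weierstrass curve is obtained in this way.
\end{theorem}

\section{Lifts of abelian differentials}\label{secLifts}
By the Riemann--Hurwitz formula, a branched cover of a genus two surface by a genus three surface is unramified of degree two.
We always equip the cover with the pulled-back form.

\begin{lemma}\label{lemDescent}
Let $p\colon Y\to X$ and $p'\colon Y'\to X'$ be two such covers.
Assume that $X'\in\mathcal H(2)$, or that the periods of $X'$ do not lie in a lattice of $\C$.
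If $Y$ and $Y'$ are in the same $\GL$-orbit, then there are affine maps $F\colon Y\to Y'$ and $f\colon X\to X'$ with $p'\circ F=f\circ p$.
\end{lemma}

\begin{proof}
We first show that all involutions in $K=\Tr(Y')$ are conjugate.
If $X'\in\mathcal H(2)$, then $Y'$ has two double zeroes, and six horizontal rays leave them in the positive direction.
An element of $K$ that preserves one of these rays fixes it pointwise, and is thus trivial.
So $K$ acts freely on the rays and $|K|$ divides $6$.
The claim follows from Sylow's theorem.

In the other case, note that $Y'/K$ carries a non-zero holomorphic form.
It is not a torus, since the periods of $Y'$ include the doubles of those of $X'$.
It thus has genus at least two, and $|K|\leqslant 2$ by the Riemann--Hurwitz formula.

Now let $\tau$ and $\tau'$ be the deck involutions, and let $F\colon Y\to Y'$ be affine.
Both $F\tau F^{-1}$ and $\tau'$ are involutions in $K$.
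After composing $F$ with an element of $K$ they are equal, and $F$ descends to the required map $f$.
\end{proof}

\begin{prop}\label{propOrbits}
Let $X$ be a genus two Veech surface that belongs to $\mathcal H(2)$, or whose periods do not lie in a lattice.
The echoes in $\mathcal M_3$ of the curve generated by $X$ are in bijection with the orbits of $G(X)$ on pairs of Weierstrass points.
\end{prop}

\begin{proof}
The connected double covers of $X$ are classified by the non-zero elements of $H^1(X,\Z/2\Z)$.
By Poincar\'e duality and Section~\ref{secPairs}, they correspond $\Aff(X)$-equivariantly to the pairs of Weierstrass points.
Each cover is a Veech surface, because a finite index subgroup of $\Aff(X)$ lifts to it.
Every echo is generated by one of them, since pulling back commutes with the action of $\GL$.

An affine map of $X$ that takes one cover to another lifts to an affine map between them, so they generate the same curve.
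The converse is Lemma~\ref{lemDescent} with $X'=X$.
\end{proof}

\section{Generators of the monodromy groups}\label{secGen}

\subsection{L-shaped surfaces}
Let $s,t>0$.
Take a unit square $Q$, a rectangle $U$ of height $t$ on top of it, and a rectangle $R$ of width $s$ to its right.
Gluing opposite sides gives the surface $L(s,t)\in\mathcal H(2)$ of Figure~\ref{figL}.
We set
\[
m=t(1+s),\qquad n=s(1+t),\qquad\text{so that}\quad m-n=t-s.
\]
The hyperelliptic involution rotates each of $U$, $Q$, $R$ about its centre.
The Weierstrass points are therefore the zero $w_0$, which is the image of all the vertices, the midpoint $w_1$ of the vertical side of $U$, the centres $w_2,w_3,w_4$ of $U,Q,R$, and the midpoint $w_5$ of the horizontal side of $R$.
We write permutations of $w_1,\dots,w_5$ by their indices.

A quarter turn exchanges the roles of $U$ and $R$.
It takes $L(s,t)$ to $L(t,s)$, swaps $m$ and $n$, and sends $w_j$ to $w_{6-j}$ for $1\leqslant j\leqslant 5$.

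\begin{figure}[ht]
\begin{tikzpicture}[scale=1.2]
\draw (0,0)--(3.2,0)--(3.2,1)--(1,1)--(1,2.5)--(0,2.5)--cycle;
\draw[dashed] (0,1)--(1,1)--(1,0);
\foreach \x/\y in {0/1.75,1/1.75,0.5/1.75,0.5/0.5,2.1/0.5,2.1/1,2.1/0}
  {\fill (\x,\y) circle (1.3pt);}
\node[right] at (1,1.75) {$w_1$};
\node[below] at (0.5,1.75) {$w_2$};
\node[below] at (0.5,0.5) {$w_3$};
\node[below] at (2.1,0.5) {$w_4$};
\node[above] at (2.1,1) {$w_5$};
\node at (0.2,2.3) {$U$};
\node at (0.2,0.78) {$Q$};
\node at (3,0.78) {$R$};
\node[left] at (0,0.5) {$1$};
\node[left] at (0,1.75) {$t$};
\node[below] at (0.5,0) {$1$};
\node[below] at (2.1,-0.03) {$s$};
\begin{scope}[xshift=4.7cm]
\fill[black!15] (0,0) rectangle (1,2.5);
\fill[black!15] (1.6,0) rectangle (2.6,1);
\draw (0,0)--(3.2,0)--(3.2,1)--(1,1)--(1,2.5)--(0,2.5)--cycle;
\draw[dotted,thick] (0.5,0)--(0.5,2.5);
\draw[dotted,thick] (2.1,0)--(2.1,1);
\fill (2.1,1) circle (1.3pt);
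\node[above] at (2.1,1) {$w_5$};
\node[below] at (0,0) {$0$};
\node[below] at (1,0) {$1$};
\node[below] at (1.6,0) {$\ell$};
\node[below] at (2.6,0) {$\ell+1$};
\node[below] at (3.2,0) {$2\ell$};
\end{scope}
\end{tikzpicture}
\caption{Left: the surface $L(s,t)$. Right: the surface $L'$ of Lemma~\ref{lemMove}, with the cylinder $C$ shaded. In $L'$, the top point of abscissa $x$ is glued to the bottom point of abscissa $x+\ell \bmod 2\ell$.}
\label{figL}
\end{figure}

\begin{lemma}\label{lemModel}
A Weierstrass curve of discriminant $D$ is generated by a surface $L(s,t)$ for which $m$ and $n$ are integers and one of the following holds:
\begin{enumerate}
\item[(A)] $D\equiv 5\bmod 8$, and $m$ and $n$ are odd;
\item[(B)] $D\equiv 0\bmod 4$, $m$ is even and $n$ is odd;
\item[(C)] $D\equiv 1\bmod 8$, $m$ and $n$ are even, and either $m=n$, or $m\equiv 2\bmod 4$ and $n=m\pm 2$.
\end{enumerate}
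\end{lemma}

\begin{proof}
Divide the horizontal coordinate of the surface of Theorem~\ref{thMcM} by $\lambda$.
We obtain $L(s,t)$ with $t=\lambda$ and $1+s=b/\lambda=\lambda-e$, so $m=b$ and $m-n=e+1$.
If $e=0$, then $D=4m$ and $m-n=1$.
If $e=\pm1$, then $D=4m+1$ and $m-n\in\{0,2\}$.
It remains to swap $m$ and $n$ by a quarter turn if necessary.
\end{proof}

We fix such a surface $L$ until the end of Section~\ref{secEchoes}, and write $G=G(L)$.

\subsection{Horizontal and vertical twists}
\begin{lemma}\label{lemHV}
The group $G$ contains $h=(1\,2)^m(3\,4)$ and $v=(2\,3)(4\,5)^n$.
\end{lemma}

\begin{proof}
The horizontal cylinders are $U$ and $Q\cup R$.
Their cores carry the antipodal pairs $w_1,w_2$ and $w_3,w_4$, while $w_5$ lies on a boundary.
The horizontal shear with $c=1+s$ twists $U$ exactly $m$ times and $Q\cup R$ once, so it induces $h$.
The vertical direction gives $v$ by symmetry.
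\end{proof}

\subsection{One more element}
In case (C), both $h$ and $v$ fix $w_5$, and we need a third map.

\begin{lemma}\label{lemMove}
In case \textup{(C)}, some element of $G$ moves $w_5$.
\end{lemma}

\begin{proof}
If $m=n$, then $s=t$, and the quarter turn sends $w_5$ to $w_1$.
Otherwise $m\equiv 2\bmod 4$, $n$ is a positive multiple of four, and $m\leqslant n+2$.
Hence
\[
k=\frac{(s-1)(t+2)}{4}=\frac{2n-m-2}{4}
\]
is a non-negative integer.
In particular $\ell=(1+s)/2$ is at least $1$.

Apply the horizontal shear with $c=\ell$ to $L$.
It twists $U$ a whole number of times, namely $m/2$, and it twists $Q\cup R$ by half a turn.
The image $L'$ is thus $L$ with its lower cylinder cut along the core and reglued by a half-turn, see Figure~\ref{figL}.
The shear is an affine map $L\to L'$ that leaves the horizontal saddle connections in place, so it suffices to move $w_5$ by an element of $\Aff(L')$.

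Parametrise the top of the lower cylinder by $x\in\R/2\ell\Z$, so that the zero is at $x=0$ and $x=1$, and $w_5$ is at $x=\ell+\frac12$.
The upward vertical line from $x$ crosses $U$ if $0<x<1$.
In all cases it then crosses the lower cylinder and returns at $x+\ell$.
As $\ell\geqslant1$, the intervals $(0,1)$ and $(\ell,\ell+1)$ are disjoint.
Together they sweep out a vertical cylinder $C$ of width $1$ and circumference $t+2$, whose core passes through $w_5$.
The intervals $(1,\ell)$ and $(\ell+1,2\ell)$ sweep out a cylinder of width $\ell-1$ and circumference $2$, which is empty if $\ell=1$.

The vertical shear with $c=t+2$ twists $C$ once, and the other cylinder $(t+2)(\ell-1)/2=k$ times.
It therefore defines an element of $\Aff(L')$, which moves $w_5$ half-way round the core of $C$.
\end{proof}

\section{Area and monodromy groups}\label{secArea}
We now bound $G$ from above.
For $\gamma,\delta\in H_1(L,\Z)$, set
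\[
\beta(\gamma,\delta)=\det\bigl(\Per(\gamma),\Per(\delta)\bigr)-t\,(\gamma\cdot\delta).
\]
This form is alternating, and it is invariant under $\Aff(L)$ by \eqref{eqAff}.

\subsection{Integrality}
Let $a_1,a_2$ be the horizontal sides of $Q,R$, and let $b_1,b_2$ be the vertical sides of $Q,U$.
They form a basis of $H_1(L,\Z)$, with periods $1$, $s$, $i$, $it$.
The core of $U$ is homologous to $a_1$; it crosses $b_2$ once and misses $b_1$.
The core of $Q\cup R$ is homologous to $a_1+a_2$; it crosses $b_1$ once and misses $b_2$.
Hence
\[
a_1\cdot b_1=0,\qquad a_1\cdot b_2=1,\qquad a_2\cdot b_1=1,\qquad a_2\cdot b_2=-1.
\]
Parallel cores are disjoint, so $a_1\cdot a_2=b_1\cdot b_2=0$.
We obtain $\beta(a_1,a_2)=\beta(b_1,b_2)=0$ and
\begin{equation}\label{eqBeta}
\begin{aligned}
\beta(a_1,b_1)&=1, &\qquad \beta(a_1,b_2)&=t-t=0,\\
\beta(a_2,b_1)&=s-t=n-m, & \beta(a_2,b_2)&=st+t=m.
\end{aligned}
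\end{equation}
Thus $\beta$ takes integer values, and it reduces to a symmetric invariant form on $H_1(L,\Z/2\Z)$.

\begin{rmk}\label{rmkRM}
One has $\beta(\gamma,\delta)=(T\gamma)\cdot\delta$, where $T$ is the real multiplication that scales periods by $1+s$.
We do not use this.
\end{rmk}

\subsection{The invariant graph}
Let $\sigma_j=[w_0,w_j]$.
Define a graph $\Gamma$ on $w_1,\dots,w_5$ by joining $w_j$ and $w_k$ when $\beta(\sigma_j,\sigma_k)$ is odd.

\begin{prop}\label{propGraph}
The group $G$ preserves $\Gamma$.
The edges of $\Gamma$ form the pentagon $1\,4\,3\,2\,5$ in case \textup{(A)}, the square $2\,3\,5\,4$ in case \textup{(B)}, and the triangle $2\,3\,4$ in case \textup{(C)}.
\end{prop}

\begin{proof}
Affine maps fix $w_0$, so they permute the $\sigma_j$ as they permute the $w_j$.
They preserve $\beta$, and hence $\Gamma$.

The class $\sigma_j$ is that of any saddle connection with midpoint $w_j$, since $\iota$ exchanges its two halves.
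Taking sides and diagonals of the three rectangles, we find
\[
\sigma_1=b_2,\quad \sigma_2=a_1+b_2,\quad \sigma_3=a_1+b_1,\quad \sigma_4=a_2+b_1,\quad \sigma_5=a_2.
\]
By \eqref{eqBeta}, the values of $\beta(\sigma_j,\sigma_k)$ modulo two, for $j<k$, are
\[
\begin{array}{c|cccc}
 & \sigma_2 & \sigma_3 & \sigma_4 & \sigma_5\\ \hline
\sigma_1 & 0 & 0 & m & m\\
\sigma_2 & & 1 & m+1 & m\\
\sigma_3 & & & m+n+1 & m+n\\
\sigma_4 & & & & m+n
\end{array}
\]
Substituting $(m,n)\equiv(1,1)$, $(0,1)$ and $(0,0)$ gives the graphs of Figure~\ref{figGraphs}.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9,every node/.style={circle,draw,inner sep=1.5pt,font=\small}]
\foreach \j/\ang in {1/90,4/162,3/234,2/306,5/18}
  {\node (A\j) at (\ang:1) {$\j$};}
\draw (A1)--(A4)--(A3)--(A2)--(A5)--(A1);
\begin{scope}[xshift=4cm]
\foreach \j/\ang in {2/135,3/45,5/315,4/225}
  {\node (B\j) at (\ang:1.1) {$\j$};}
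\node at (0,0) {$1$};
\draw (B2)--(B3)--(B5)--(B4)--(B2);
\end{scope}
\begin{scope}[xshift=8cm,yshift=-0.2cm]
\foreach \j/\ang in {3/90,2/210,4/330}
  {\node (C\j) at (\ang:1.1) {$\j$};}
\node at (-1.15,0.9) {$1$};
\node at (1.15,0.9) {$5$};
\draw (C2)--(C3)--(C4)--(C2);
\end{scope}
\end{tikzpicture}
\caption{The graph $\Gamma$ in cases (A), (B) and (C).}
\label{figGraphs}
\end{figure}

\section{Echoes of the Weierstrass curves}\label{secEchoes}

\subsection{Monodromy groups}
The elements of Section~\ref{secGen} account for all the symmetries of $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thGraph}]
Since $X$ and $L$ are related by an affine map, we may take $X=L$.
We have $G\subset\mathrm{Aut}(\Gamma)$ by Proposition~\ref{propGraph}, and $h,v\in G$ by Lemma~\ref{lemHV}.

In case (A), $h=(1\,2)(3\,4)$ and $v=(2\,3)(4\,5)$ are distinct reflections of the pentagon, so they generate its symmetry group.
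In case (B), $h=(3\,4)$ and $v=(2\,3)(4\,5)$ are the reflections of the square in a diagonal and in a median, and they generate its symmetry group.
In case (C), $\mathrm{Aut}(\Gamma)=\mathfrak S_{\{2,3,4\}}\times\mathfrak S_{\{1,5\}}$.
The first factor has index two and is generated by $h=(3\,4)$ and $v=(2\,3)$.
Lemma~\ref{lemMove} provides an element of $G$ outside it.
\end{proof}

\subsection{Classification of the echoes}
\begin{proof}[Proof of Theorem~\ref{thW}]
By Proposition~\ref{propOrbits} and Theorem~\ref{thGraph}, we must count the orbits of $\mathrm{Aut}(\Gamma)$ on pairs of Weierstrass points.
Call a vertex of the polygon a \emph{corner}.
In each column below, the pairs of a given kind form a single orbit, whose size is shown.
\[
\begin{array}{l|ccc}
\text{kind of pair} & \text{pentagon} & \text{square} & \text{triangle}\\ \hline
w_0\text{ and a corner} & 5 & 4 & 3\\
w_0\text{ and an isolated vertex} & - & 1 & 2\\
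\text{two adjacent corners} & 5 & 4 & 3\\
\text{two non-adjacent corners} & 5 & 2 & -\\
\text{a corner and an isolated vertex} & - & 4 & 6\\
\text{two isolated vertices} & - & - & 1
\end{array}
\]
There are three orbits for the pentagon, which occurs exactly when $D\equiv 5\bmod 8$, and five for the square and for the triangle.
\end{proof}

\subsection{Square-tiled surfaces}
\begin{proof}[Proof of Corollary~\ref{corSTS}]
Let $Y\in\mathcal H(2,2)$ cover a genus two surface $X$.
Then $X\in\mathcal H(2)$, and the relative periods of $Y$ are the periods of $X$.
So $Y$ is reduced with $2d$ squares if and only if $X$ is reduced with $d$ squares.
By \cite{HL06, MCM05}, such surfaces $X$ have discriminant $d^2$, and they form two $\mathrm{SL}_2(\Z)$-orbits if $d\geqslant5$ is odd, and one otherwise.

A matrix of $\GL$ relating two reduced surfaces preserves $\Z+i\Z$, so it lies in $\mathrm{SL}_2(\Z)$.
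As $d^2\not\equiv5\bmod 8$, Theorem~\ref{thW} shows that each orbit of surfaces $X$ gives five orbits of covers.
Distinct orbits give distinct orbits of covers, by Lemma~\ref{lemDescent}.
\end{proof}

\section{Monodromy of the decagon}\label{secDec}
Let $\xi=e^{i\pi/5}$, and let $X\in\mathcal H(1,1)$ be the decagon with vertices $\xi^j$ and opposite sides glued.
It is a Veech surface \cite{V89}.
Its Weierstrass points are the centre $z$ and the midpoints $z_j$ of the sides $[\xi^j,\xi^{j+1}]$, for $j\in\Z/5\Z$.
The rotation $r$ by $\pi/5$ fixes $z$ and sends $z_j$ to $z_{j+1}$.

\begin{proof}[Proof of Theorem~\ref{thDec}]
The loops joining the midpoints of opposite sides have periods $\xi^j(1+\xi)$, which generate a group of rank four.
So Proposition~\ref{propOrbits} applies, and $\Per$ is injective on $H_1(X,\Z)$.
The operator $T=r_*+r_*^{-1}$ multiplies periods by the real number $\xi+\xi^{-1}$.
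By \eqref{eqAff} and injectivity, it commutes with $\Aff(X)$.
Modulo two,
\[
T[z,z_j]=[z_{j-1},z_{j+1}],\qquad T^2[z,z_j]=[z_{j-2},z_{j+2}].
\]
Hence, if $E$ is the set of the five classes $[z,z_j]$, then the orbits of $r$ on the fifteen non-zero classes are $E$, $TE$ and $T^2E$.
If $\Aff(X)$ fixes $z$, then it preserves each of these sets, and there are three echoes.

That $z$ is fixed is known, see \cite[Remark 2.10]{ASZ20}, and here is a direct argument.
The periods of paths between zeroes form the group generated by the sides $\xi^j(\xi-1)$.
This group is $\Z[\xi]$, because $1=(\xi-\xi^4)-(\xi^2-\xi^3)$.
It is preserved by the derivatives of affine maps.
So $\Aff(X)$ preserves the set of points joined to a zero by a path with period in $\Z[\xi]$.
The centre lies in this set, as the radius $[0,1]$ shows.
No $z_j$ does, since half a side, $\xi^j(\xi-1)/2$, is not in $\Z[\xi]$.
\end{proof}

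\begin{thebibliography}{McM06}

\bibitem[ASZ20]{ASZ20}
P.~Apisa, R.~M.~Saavedra and C.~Zhang,
\emph{Periodic points on the regular and double $n$-gon surfaces},
arXiv:2011.02668.

\bibitem[Arn68]{A68}
V.~I.~Arnold,
\emph{Remark on the branching of hyperelliptic integrals as functions of the parameters},
Funct. Anal. Appl. \textbf{2} (1968), 187--189.

\bibitem[BW03]{BW03}
C.~Birkenhake and H.~Wilhelm,
\emph{Humbert surfaces and the Kummer plane},
Trans. Amer. Math. Soc. \textbf{355} (2003), 1819--1841.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit,
\emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem[FL23]{FL23}
S.~Freedman and T.~Lucas,
\emph{Veech fibrations},
preprint, 2023.

\bibitem[GP23]{GP23}
R.~Guti\'errez-Romo and A.~Pardo,
\emph{Permutation of periodic points of Veech surfaces in $\mathcal H(2)$},
arXiv:2111.13638.

\bibitem[HL06]{HL06}
P.~Hubert and S.~Leli\`evre,
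\emph{Prime arithmetic Teichm\"uller discs in $\mathcal H(2)$},
Israel J. Math. \textbf{151} (2006), 281--321.

\bibitem[LF24]{LF24}
T.~Le Fils,
\emph{Echoes in genus three of Teichm\"uller curves in genus two},
arXiv:2403.17680.

\bibitem[McM05]{MCM05}
C.~T.~McMullen,
\emph{Teichm\"uller curves in genus two: discriminant and spin},
Math. Ann. \textbf{333} (2005), 87--130.

\bibitem[McM06]{MCM06}
C.~T.~McMullen,
\emph{Teichm\"uller curves in genus two: torsion divisors and ratios of sines},
Invent. Math. \textbf{165} (2006), 651--672.

\bibitem[Mum84]{M84}
D.~Mumford,
\emph{Tata lectures on theta II},
Birkh\"auser, 1984.

\bibitem[Vee89]{V89}
W.~A.~Veech,
\emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards},
Invent. Math. \textbf{97} (1989), 553--583.

\bibitem[Zor06]{Z06}
A.~Zorich,
\emph{Flat surfaces},
in Frontiers in number theory, physics, and geometry I, Springer, 2006, 437--583.

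\end{thebibliography}
\end{document}
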